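# Weak uniqueness for stable-driven degenerate chains: continuous noise coefficients and critical drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness of the martingale problem for a nonlinear chain of differential equations whose first line is driven by multiplicative stable-like noise. The results hold in all dimensions and for all $\alpha\in(0,2]$, and the Lévy measure may be singular. The first theorem requires only uniform continuity of the noise coefficient. The second reaches the critical Hölder exponents of the drift, under a smallness condition at small scales, and is new also for Brownian noise. Below these exponents uniqueness fails.

## 1. Introduction and results

Consider the chain
$$dX^1_t=F_1(t,X_t)\,dt+\sigma(t,X_{t-})\,dZ_t,\qquad dX^i_t=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt\quad(2\le i\le n).\tag{1}$$
Here $X^i\in\mathbb R^{d_i}$, $d=d_1\ge\dots\ge d_n$, $N=\sum d_i$, and $Z$ is a Lévy process of index $\alpha$. The $i$-th line has time scale $t^{a_i}$, and the scaling-critical Hölder exponent of $F_i$ in $x_j$ is $\beta_{ij}$, where
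$$a_i=i-1+\frac1\alpha,\qquad \beta_{ij}=\frac{a_i-1}{a_j}=\frac{1+\alpha(i-2)}{1+\alpha(j-1)}\quad(i\le j).$$

### 1.1 Known results

Huang and Menozzi [HM] proved weak uniqueness for linear $F$, Hölder $\sigma$, and symmetric, possibly tempered, stable noise with a Lipschitz spectral density. They require $d(1-n)+1+\alpha>0$. They also treat a Lipschitz nonlinear drift when $d=1$, $n=2$ and $\alpha>1$.

The most general result I know for jump noise is due to Marino and Menozzi [MM]. They remove the dimension restriction and assume the following.

- The noise is symmetric and $\alpha\in(1,2)$.
- $\sigma$ is Hölder. If it depends on $x$, the spectral measure has a Lipschitz density.
- $F_i$ is linear in $x_{i-1}$, with a coefficient depending only on time.
- $F_1$ is Hölder, and $F_2,\dots,F_j$ are Hölder in $x_j$ with exponent strictly above $\beta_{jj}$.

Schauder estimates for Hölder coefficients and strictly subcritical drifts are proved in [HWZ, Ma]. For linear drifts, $L^p$ estimates are proved in [CZ2, HMP]. In the nondegenerate case $n=1$, continuous $\sigma$ and singular Lévy measures are treated in [BC, CZ1].

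For Brownian noise, Menozzi [Me] allows continuous $\sigma$ when the drift is Lipschitz. Chaudru de Raynal and Menozzi [CM] allow drift exponents strictly above $\beta_{ij}=(2i-3)/(2j-1)$, when $\sigma$ and $\partial_{x_{i-1}}F_i$ are Hölder. They explicitly leave open three cases: the critical exponents, continuous $\sigma$, and continuous $\partial_{x_{i-1}}F_i$.

### 1.2 Standing assumptions

Let $B:\mathbb R^d\to\mathbb R^N$ be the inclusion of the first block. For $0<r\le1$ put $D_r=\operatorname{diag}(r^{a_i}I_{d_i})$, so that $\det D_r=r^Q$ with $Q=\sum a_id_i$. Fix $K\ge1$. All coefficients are Borel, and no regularity in time is assumed.

**(H1) Noise.** If $\alpha<2$, the Lévy measure $\nu$ satisfies
$$\nu(|z|>\rho)\le K\rho^{-\alpha}\quad(\rho>0),\qquad \int_{|z|\le\rho}(\xi\cdot z)^2\,\nu(dz)\ge K^{-1}\rho^{2-\alpha}\quad(0<\rho\le1,\ |\xi|=1).$$
If $\alpha=1$, it is also symmetric. Let $z^{(\alpha)}$ be $0$, $z1_{|z|\le1}$ or $z$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For a $d\times d$ matrix $\Sigma$ set
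$$L_\Sigma g(x)=\int\big[g(x+B\Sigma z)-g(x)-B\Sigma z^{(\alpha)}\cdot\nabla g(x)\big]\nu(dz).$$
If $\alpha=2$, then $Z$ is Brownian motion and $L_\Sigma g=\frac12\operatorname{tr}(\Sigma\Sigma^\top\nabla^2_{x_1}g)$.

This covers nondegenerate stable noise with any spectral measure (symmetric if $\alpha=1$), in particular cylindrical noise. It also covers the tempered and truncated versions.

**(H2) Ellipticity.** $|\sigma|\le K$ and $|\sigma^{-1}|\le K$.

**(H3) Drift.** We have $\sup_t|F(t,0)|<\infty$. There is a matrix field $A(t,x)$ whose only nonzero blocks are $A_i$, in position $(i,i-1)$. Each $A_i$ takes values in a compact convex set $\mathcal C_i$ of matrices of rank $d_i$, as in [DM, CM]. The moduli
$$\omega_i(r)=\sup_{t,x}\ \sup_{\rho\le r,\ |h|\le1}\rho^{1-a_i}\Big|\big(F(t,x+D_\rho h)-F(t,x)-A(t,x)D_\rho h\big)_i\Big|,\qquad\omega_F=\sum_i\omega_i,$$
satisfy $\omega_F(1)\le K$.

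A constant is *structural* if it depends only on $\alpha$, $(d_i)$, $K$ and $(\mathcal C_i)$. A modulus $\omega$ is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$.

Put $\mathcal L_t=F(t,x)\cdot\nabla+L_{\sigma(t,x)}$. We call (1) *well posed* if, for every initial time and initial law, the martingale problem for $(\mathcal L_t,C_c^\infty)$ has exactly one solution on Skorokhod space. This implies weak uniqueness for (1).

### 1.3 Results

Assume (H1)–(H3). All continuity conditions below are uniform in $t$.

**Theorem 1 (continuous noise coefficient).** Suppose that $\sigma$ is uniformly continuous in $x$ and that every $\omega_i$ is Dini. If $\alpha=1$, the condition on $\omega_1$ may be replaced by uniform continuity of $F_1$ in $x$. Then (1) is well posed. Moreover, there is a structural $p<\infty$ such that every solution started at time $t_0$ satisfies
$$\mathbb E\int_{t_0}^{t_0+T_1}|f(t,X_t)|\,dt\le C\|f\|_{L^p}.\tag{2}$$
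Here $C$ depends only on the structure, on $T_1$, and on the moduli of $\sigma$ and $F$.

**Theorem 2 (critical drift).** Let $\beta\in(0,1]$. Suppose that $|\sigma(t,x)-\sigma(t,x')|\le K|x-x'|^\beta$ for $|x-x'|\le1$. If $\alpha\ge1$, suppose the same for $F_1$. There is $\delta>0$, depending only on the structure and $\beta$, such that (1) is well posed whenever $\omega_F(0+)\le\delta$.

In terms of Hölder exponents, the theorems read as follows.

**Corollary 3.** Assume (H1), (H2) and $\sup_t|F(t,0)|<\infty$. For $i\ge2$ let $F_i$ be $C^1$ in $x_{i-1}$, with $A_i=\partial_{x_{i-1}}F_i\in\mathcal C_i$. Let $m$ be bounded and nondecreasing. For increments of length $\ell\le1$, suppose that

- $A_i$ has modulus $m(\ell)$ in $x_{i-1}$;
- $F_i$ has modulus $\ell^{\beta_{ij}}m(\ell)$ in $x_j$, whenever $i\le j$ and $\beta_{ij}>0$.

Then (1) is well posed in each of the following cases.

(a) $m$ is Dini and $\sigma$ is uniformly continuous. In addition, $F_1$ is uniformly continuous if $\alpha=1$, and has uniformly bounded oscillation on unit balls if $\alpha>1$.

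(b) $m(0+)=0$ and $\sigma$ is Hölder. In addition, $F_1$ is Hölder if $\alpha\ge1$.

*Proof.* If $a_i>1$, changing one block at a time gives $\omega_i(r)\le Cm(\sqrt r)$, because $a_j\beta_{ij}=a_i-1$ and $a_j\ge\frac12$. If $\alpha>1$, then $\omega_1(r)\le Cr^{1-1/\alpha}$. If $\alpha=1$, then $\omega_1$ is bounded by the modulus of continuity of $F_1$. ∎

The exponents cannot be lowered. Counterexamples of this kind are due to [TTW, CM, MM]. Section 8 gives a short proof for our whole range.

**Proposition 4.** Let $i\le j$ and $0<\beta<\beta_{ij}$. Take all $d_k=1$, $\sigma=1$, and $Z$ symmetric $\alpha$-stable. Add $\operatorname{sgn}(x_j)|x_j|^\beta$ to the $i$-th component of the drift $(0,x_1,\dots,x_{n-1})$. Then uniqueness fails for the initial point $0$.

**What is new.** Theorem 1 contains the uniqueness theorem of [HM]. With the rank condition in the convex form (H3), it improves [MM] in the following ways:

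- $\sigma$ need only be uniformly continuous;
- multiplicative noise may have a singular Lévy measure, which may be nonsymmetric if $\alpha\ne1$;
- the range $\alpha\le1$ is included;
- $F_i$ may be nonlinear in $x_{i-1}$;
- each pair $(i,j)$ has its own sharp exponent, attained with a Dini factor.

Theorem 2 removes the Dini factor when $\sigma$ is Hölder. For $\alpha=2$, the two theorems treat the three cases left open in [CM], with continuity understood as uniform continuity and with a smallness condition at the critical exponents. For example,
$$dX^1=dW,\qquad dX^2=(X^1+g(X^2))\,dt$$
is well posed for every $g$ with small $C^{1/3}$ seminorm, and for every $g$ with modulus of continuity $o(\ell^{1/3})$.

I do not settle critical drifts with a large constant, or continuous $\sigma$ combined with a non-Dini drift. Pointwise density bounds are not considered.

**Method.** We freeze the coefficients along a backward flow [DM, HM], and conclude by the duality argument of [BP] and the $L^p$ method of [SV]. As in [KKS], the parametrix keeps only the jumps below a time-dependent threshold. Here the threshold is a large fixed multiple $M$ of the natural scale. The parametrix then decays rapidly, while its weighted $L^1$ bounds do not depend on $M$. We also normalize it to have mass exactly one. The remaining errors are scale-critical, but they are small and have cancellation.

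## 2. Preliminaries

Throughout, $M\ge1$ and $0<\varepsilon\le T\le\frac14$. The letter $C$ denotes structural constants, and $C_M$ may also depend on $M$. Neither depends on $\varepsilon$ or $T$. Put
$$\langle x\rangle=1+|x|,\qquad \gamma=\tfrac12\min(\alpha,1),\qquad \nabla_r=D_r\nabla.$$

Extend the dilations by $D_\rho=\rho I$ for $\rho>1$, and set $\|x\|=\inf\{\rho>0:|D_\rho^{-1}x|\le1\}$. All exponents are at least $\frac12$. Hence $\|\cdot\|$ satisfies a quasi-triangle inequality, and
$$|D_{\rho'}^{-1}D_\rho|\le(\rho/\rho')^{1/2}\quad(\rho\le\rho'),\qquad\|D_\rho h\|\le\rho\langle h\rangle^2.\tag{3}$$

The parametrix uses auxiliary coefficients $F^0,\sigma^0$ with the following properties.

- $(F^0,A)$ satisfies (H3).
- $|\sigma^0|\le 2K$ and $|(\sigma^0)^{-1}|\le2K$.
- $F=F^0+Bb$, where $|b|\le1$, and $b=0$ unless $\alpha=1$.

Their modulus is the nondecreasing function
$$\omega(r)=\omega_{F^0}(r)+\sup_{t,x,\,|h|\le1}|\sigma^0(t,x+D_rh)-\sigma^0(t,x)|.$$

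### 2.1 Jump operators

Let $\chi(u)=\min(1,(2-u)_+)$ and $\chi_r(z)=\chi\big(|z|/(Mr^{1/\alpha})\big)$. Write $L_\Sigma=L^{\le}_{r,\Sigma}+L^>_{r,\Sigma}$, where the two parts have Lévy measures $\chi_r\nu$ and $(1-\chi_r)\nu$. For $\alpha=2$ put $L^\le=L$ and $L^>=0$. Set
$$\eta_M=M^{\gamma-\alpha}+1_{\alpha>1}M^{1-\alpha},$$
which tends to $0$ as $M\to\infty$.

Let $\Theta_r$ be the set of triples $\pi=(\Sigma,\ell,w)\in\mathbb R^{d\times d}\times\mathbb R^d\times\mathbb R^N$ with $|\Sigma|\le2K$, $|\ell|\le1$ and $|D_r^{-1}w|\le1$, where $\ell=0$ unless $\alpha=1$. Put
$$|\pi-\pi'|_r=|\Sigma-\Sigma'|+|\ell-\ell'|+|D_r^{-1}(w-w')|,$$
$$J^\pi g(x)=(L_\Sigma g+\ell\cdot\nabla_{x_1}g)(x+w),\qquad J_r^{\pi,>}g(x)=L^>_{r,\Sigma}g(x+w).$$
Both operators vanish when $\Sigma=0$ and $\ell=0$. Let $[G]_\gamma$ be the global Euclidean Hölder seminorm, and let $|G|_*=[G]_\gamma+\sum_{j=1}^3\|\nabla^jG\|_\infty$.

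**Lemma 5.** Let $r\le1$, $\pi,\pi'\in\Theta_r$, $g\in C_b^3$ and $G(k)=g(x+D_rk)$. Then
$$r|(J^\pi-J^{\pi'})g(x)|\le C|\pi-\pi'|_r^\gamma|G|_*,\qquad r|(J_r^{\pi,>}-J_r^{\pi',>})g(x)|\le C\eta_M|\pi-\pi'|_r^\gamma|G|_*,\tag{4}$$
$$r|J^\pi g(x)|+r|J_r^{\pi,>}g(x)|\le C\max_{j\le2}\sup_k\langle k\rangle^{-\gamma}|\nabla^jG(k)|,\tag{5}$$
$$r|(J_r^{\pi,>}-J_{r'}^{\pi,>})g(x)|\le C\,\frac{|r-r'|}r\,\|G\|_{C^1_b}\qquad(r/2\le r'\le2r).\tag{6}$$

*Proof.* The case $\alpha=2$ and the term in $\ell$ are immediate by scaling.

Let $\nu_r$ be $r$ times the image of $\nu$ under $z\mapsto r^{-1/\alpha}z$. It satisfies (H1) with the same $K$, and
$$rL_\Sigma g(x+D_rk)=\int\big[G(k+B\Sigma z)-G(k)-B\Sigma z^{(\alpha)}\cdot\nabla G(k)\big]\nu_r(dz).$$
For $\alpha=1$, symmetry makes the truncation radius in the compensator irrelevant. The formula for $L^>$ has the extra factor $1-\chi(|z|/M)$.

The tail bound in (H1) gives, for every $M\ge1$,
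$$\int_{|z|\le1}|z|^{1+1_{\alpha\ge1}}\nu_r(dz)\le C,\qquad\int_{|z|>M}\big(|z|^\gamma+|z^{(\alpha)}|\big)\nu_r(dz)\le C\eta_M.\tag{7}$$
Taylor's formula on $|z|\le1$ and (7) give (5).

Now replace $\Sigma$ by $\Sigma'$. For $|z|\le1$ the integrand changes by at most $C|\Sigma-\Sigma'||z|^{1+1_{\alpha\ge1}}\|\nabla G\|_{C_b^1}$. For $|z|>1$ it changes by at most
$$|\Sigma-\Sigma'|^\gamma|z|^\gamma[G]_\gamma+|\Sigma-\Sigma'||z^{(\alpha)}|\|\nabla G\|_\infty.$$
This proves (4) when $w=w'$. To change $w$, apply this bound with $\Sigma'=0$ to $H=G(\cdot+k)-G(\cdot+k')$, using $[H]_\gamma+\|\nabla H\|_{C_b^1}\le C|k-k'||G|_*$.

Finally, in the rescaled variable the two cutoffs in (6) differ by at most $Cr^{-1}|r-r'|1_{|z|\ge2^{-1/\alpha}}$. This gives (6). ∎

### 2.2 The flow

Fix a smooth even probability density $\varphi$ supported in the unit ball, and let $\varphi_\varepsilon=\varepsilon^{-Q}\varphi(D_\varepsilon^{-1}\cdot)$. Put $\bar F=\varphi_\varepsilon*F^0$ and $\bar A=\varphi_\varepsilon*A$, with convolution in space. By convexity, $\bar A_i\in\mathcal C_i$.

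**Lemma 6.** For $r\le1$ and all $h$, with time suppressed,
$$r|D_r^{-1}(\bar F(x+D_rh)-\bar F(x))|\le C\langle h\rangle,\tag{8}$$
$$|\bar A(x+D_rh)-\bar A(x)|+|\sigma^0(x+D_rh)-\sigma^0(x)|\le C\omega(r)\langle h\rangle,\tag{9}$$
$$r|D_r^{-1}(\bar F(x+D_rh)-\bar F(x)-\bar A(x)D_rh)|\le C\omega(r)\langle h\rangle^2.\tag{10}$$
For $\varepsilon\le r\le1$ we also have
$$r|D_r^{-1}(\bar F-F^0)|\le\omega(r).\tag{11}$$

*Proof.* Convolution does not increase the moduli in (H3), and $rD_r^{-1}\bar AD_r=\bar A$. Thus $\Phi(h)=rD_r^{-1}\bar F(x+D_rh)$ satisfies
$$|\Phi(h+k)-\Phi(h)-\bar A(x+D_rh)k|\le\omega_{F^0}(r)\qquad(|k|\le1).$$
For $|h|,|k|\le\frac12$, compare the three increments between $0$, $h$ and $h+k$. This gives $|(\bar A(x+D_rh)-\bar A(x))k|\le3\omega(r)$. Dividing $[0,h]$ into steps of length at most $\frac12$ now gives (8)–(10).

For (11), integrate the remainder in (H3) against $\varphi_\varepsilon$. The linear term vanishes because $\varphi$ is even. ∎

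The field $\bar F$ is globally Lipschitz in space. Let $\theta_{s,t}$ be its flow from time $t$ to time $s$. By (8) and Gronwall's lemma, for $s,t\in[0,T]$ with $|s-t|\le\rho$,
$$\langle D_\rho^{-1}(\theta_{s,t}x-\theta_{s,t}x')\rangle\le C\langle D_\rho^{-1}(x-x')\rangle.\tag{12}$$
For $\rho>1$ this uses (8) with $r=1$.

For $0\le t\le s\le T$ we always write
$$r=s-t+\varepsilon,\qquad v=D_r^{-1}(x-\theta_{t,s}y),\qquad h=D_r^{-1}(\theta_{s,t}x-y),\qquad\Pi=r^{-Q}\langle v\rangle^{-N-2}.$$
By (12), $\langle v\rangle\asymp\langle h\rangle$. Therefore
$$\int\langle v\rangle\Pi\,dx+\int\langle v\rangle\Pi\,dy\le C.\tag{13}$$

## 3. The parametrix

### 3.1 Frozen densities

Let $A_u$ and $\Sigma_u$, $u\in[t,s]$, be Borel paths. Assume that $A_u$ has the form in (H3) and that $|\Sigma_u|,|\Sigma_u^{-1}|\le2K$. Let $R_{u,u'}$ be the resolvent of $A_u$, and put $\bar R=D_r^{-1}RD_r$. Then $\bar R$ is the resolvent of $A_u/r$. It has determinant one, it is bounded together with its inverse, and it is Lipschitz in the path $A$ for the supremum norm.

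Let $Z^s$ be the additive process with jump intensity $\chi_{s-u+\varepsilon}(z)\nu(dz)\,du$, compensated as in (H1). For $\alpha=2$ let it be Brownian motion. Let $U$ be independent of $Z^s$, with density $\varphi$. Denote by $q$ the density of
$$D_r^{-1}\Big(R_{t,s}D_\varepsilon U-\int_t^sR_{t,u}B\Sigma_u\,dZ^s_u\Big).$$

**Lemma 7.** For all $j,m\ge0$, with constants also depending on $j,m$,
$$|\nabla^jq(v)|\le C_M\langle v\rangle^{-m},\qquad\int\langle v\rangle^\gamma|\nabla^jq(v)|\,dv\le C.\tag{14}$$
If $q'$ corresponds to other paths $(A',\Sigma')$, then
$$|\nabla^j(q-q')(v)|\le C_M\langle v\rangle^{-m}\sup_u\big(|A_u-A'_u|+|\Sigma_u-\Sigma_u'|\big).\tag{15}$$

*Proof.* The characteristic function of $q$ is $\hat\varphi(D_{\varepsilon/r}\bar R_{t,s}^\top\xi)\,e^{-\psi(\xi)}$, where
$$\psi(\xi)=\frac1r\int_t^s\!\!\int\big[1-e^{-i\zeta_u\cdot z}-i\zeta_u\cdot z^{(\alpha)}\big]\chi_{s-u+\varepsilon}(r^{1/\alpha}z)\,\nu_r(dz)\,du,\qquad\zeta_u=\Sigma_u^\top B^\top\bar R_{t,u}^\top\xi.$$
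For $\alpha=2$ the inner integral is replaced by $|\zeta_u|^2/2$. We have $\operatorname{Re}\psi\ge0$.

The cutoff is supported in $|z|\le2M$. Hence every $\xi$-derivative of $\psi$ is bounded by $C_M$ times a polynomial, and so is its Lipschitz constant with respect to the paths.

*Case $s-t\le\varepsilon$.* Here $\varepsilon/r\ge\frac12$, so the factor $\hat\varphi(\cdots)$ is uniformly a Schwartz function.

*Case $s-t\ge\varepsilon$.* For $u\in[t,t+r/4]$ the cutoff equals one on $|z|\le2^{-1/\alpha}$. Applying the lower bound in (H1) at radius $1/|\zeta_u|$ gives
$$\operatorname{Re}\psi(\xi)\ge C^{-1}\int_0^{1/4}|Y_1(\tau)|^\alpha d\tau-C,\qquad Y(\tau)=\bar R_{t,t+r\tau}^\top\xi.$$
Here $Y'=-A_{t+r\tau}^\top Y$ and $Y(0)=\xi$.

We claim that the integral is at least $C^{-1}|\xi|^\alpha$. We use the compactness argument of [DM]. If the claim fails, there are paths and unit vectors $\xi$ for which the integral tends to zero. Along a subsequence the rescaled paths converge weak-\* and the solutions $Y$ converge uniformly. The limit solves the same type of equation, with blocks in $\mathcal C_i$ by convexity, and it satisfies $Y_1\equiv0$. Since $Y_{i-1}'=-A_i^\top Y_i$ and $A_i^\top$ is injective, all $Y_i$ vanish. This contradicts $|Y(0)|=1$. Thus $\operatorname{Re}\psi\ge C^{-1}|\xi|^\alpha-C$.

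In both cases the characteristic function is bounded in Schwartz space by $C_M$. It is also Lipschitz in the paths, by the mean value theorem for $\hat\varphi$ and the identity
$$e^{-\psi}-e^{-\psi'}=(\psi'-\psi)\int_0^1e^{-\tau\psi-(1-\tau)\psi'}d\tau.$$
Fourier inversion gives (15) and the first bound in (14).

For the second bound, note that the cutoff increases with $M$. Hence $q=q^{(1)}*\operatorname{Law}(\Xi)$, where $q^{(1)}$ is the density for $M=1$. The variable $\Xi$ is the integral of a bounded deterministic matrix against jumps of intensity at most $r^{-1}\nu_r(dz)\,du$ on $[t,s]$.

By (7), $\mathbb E|\Xi|^\gamma\le C$. Indeed, for jumps with $|z|\le1$ use the first moment if $\alpha<1$ and the second moment if $\alpha\ge1$. For the other jumps use subadditivity of $|\cdot|^\gamma$, and note that their compensator is bounded. The bounds for $q^{(1)}$ are structural, so (14) follows. ∎

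### 3.2 The normalized kernel

Put $y_u=\theta_{u,s}y$. Let $q_y$, $R^y$ and $\bar R^y$ correspond to the paths $\bar A(u,y_u)$ and $\sigma^0(u,y_u)$. Define
$$P^0(t,x;s,y)=r^{-Q}q_y(v)=\mathbb E\,\varphi_\varepsilon\Big(R^y_{s,t}(x-y_t)+\int_t^sR^y_{s,u}B\sigma^0(u,y_u)\,dZ_u^s\Big).$$
It equals $\varphi_\varepsilon(x-y)$ at $t=s$. Differentiating its Fourier representation gives the backward equation
$$\partial_tP^0+\big[\bar F(t,y_t)+\bar A(t,y_t)(x-y_t)\big]\cdot\nabla P^0+L^\le_{r,\sigma^0(t,y_t)}P^0=0.\tag{16}$$
Spatial operators act on $x$. Equations containing $\partial_t$ are understood in time-integrated form.

With $y^*=\theta_{s,t}x$, set
$$c(t,x;s)=\int P^0dy,\qquad P=\frac{P^0}c,\qquad\tilde P_j=r^{-Q}(\nabla^jq_{y^*})(\bar R^{y^*}_{t,s}h).$$
The kernel $\tilde P_j$ depends on $y$ only through $h$, so it is smooth in $y$. We write $P_{t,s}f(x)=\int P(t,x;s,y)f(y)\,dy$.

**Lemma 8.** There is a constant $\Lambda_M$, depending only on the structure and $M$, such that the following holds when
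$$\Lambda_M\,\omega(2T)\le1.\tag{17}$$
We have $c\ge\frac12$. For $0\le j\le4$,
$$|\nabla_r^jP|\le C_M\Pi,\qquad|\nabla_r^jP-\tilde P_j|\le C_M\omega(r)\Pi,\tag{18}$$
$$\int\langle v\rangle^\gamma|\nabla_r^jP|\,dy+\int\big(|\nabla_r^jP|+|\tilde P_j|\big)dx\le C.\tag{19}$$
The kernel $e=\big(\partial_t+F^0(t,x)\cdot\nabla+L^\le_{r,\sigma^0(t,x)}\big)P$ satisfies
$$|e|\le C_M\frac{\omega(r)}r\Pi,\qquad\int e\,dy=0.\tag{20}$$

It is essential that the constant in (19) does not depend on $M$. We take $\Lambda_M$ larger than twice each of the finitely many constants $C_M$ used in the paper.

*Proof.* Put $x_u=\theta_{u,t}x$ and $v_u=D_r^{-1}(x_u-y_u)$. Then $v_t=v$, $v_s=h$, and $\langle v_u\rangle\asymp\langle v\rangle$. By (10),
$$\dot v_u=r^{-1}\bar A(u,x_u)v_u+O\big(r^{-1}\omega(r)\langle v\rangle^2\big).$$
Hence $|v-\bar R^{y^*}_{t,s}h|\le C\omega(r)\langle v\rangle^2$. By (9), the paths defining $q_y$ and $q_{y^*}$ differ by at most $C\omega(r)\langle v\rangle$.

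A Schwartz function $g$ satisfies $|g(v)-g(v')|\lesssim|v-v'|(\langle v\rangle^{-m}+\langle v'\rangle^{-m})$ for every $m$. Lemma 7 therefore gives
$$|\nabla_r^jP^0-\tilde P_j|\le C_M\omega(r)\Pi.$$
Since $\det\bar R=1$, we have $\int\tilde P_j\,dy=1_{j=0}$. By (13),
$$|\nabla_r^j(c-1)|\le C_M\omega(r).$$
Under (17) this gives $c\ge\frac12$ and $|\nabla_r^j(P-P^0)|\le C_M\omega(r)\Pi$. This proves (18).

The second bound in (14) controls $\int|\nabla^j_rP^0|\,dx$ and $\int\langle v\rangle^\gamma|\tilde P_j|\,dy$ by a structural constant. The three kernels $\nabla_r^jP$, $\nabla_r^jP^0$ and $\tilde P_j$ differ by at most $C_M\omega(r)\Pi\le\Pi$. This proves (19).

Let $e^0$ be defined like $e$, with $P^0$ in place of $P$. By (16),
$$e^0=\big[F^0(t,x)-\bar F(t,y_t)-\bar A(t,y_t)(x-y_t)\big]\cdot\nabla P^0+\big(L^\le_{r,\sigma^0(t,x)}-L^\le_{r,\sigma^0(t,y_t)}\big)P^0.\tag{21}$$
In the variable $v$, the jumps of $L^\le$ have size at most $4KM$. Thus $rL^\le_{r,\Sigma}$ preserves rapid decay and is Lipschitz in $\Sigma$, with constants $C_M$. Now (9)–(11) and (14) give $|e^0|\le C_Mr^{-1}\omega(r)\Pi$.

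The product rule applied to $P^0=cP$ gives
$$c\,e=e^0-P\int e^0\,dy-\Gamma(P,c),\tag{22}$$
where $\Gamma(f,g)=L^\le(fg)-fL^\le g-gL^\le f$ and $L^\le=L^\le_{r,\sigma^0(t,x)}$. For $\alpha<2$, $\Gamma(f,g)$ is the integral against $\chi_r\nu$ of the product of the increments of $f$ and $g$. For $\alpha=2$ it is a product of first derivatives. In both cases the bound on $\nabla_rc$ gives $|\Gamma(P,c)|\le C_Mr^{-1}\omega(r)\Pi$. This proves the bound in (20).

Finally, integrate (22) in $y$. Since $\int P\,dy=1$ and $\Gamma(1,c)=0$, we get $\int e\,dy=0$. ∎

### 3.3 The basic identity

For bounded Borel $f$ on $[0,T]\times\mathbb R^N$ let
$$u(t,x)=\int_t^TP_{t,s}f_s(x)\,ds,\qquad f_s=f(s,\cdot).$$
Then $(\partial_t+\mathcal L_t)u=-\varphi_\varepsilon*f+\mathcal Ef$, where $\mathcal E=\mathcal E_1+\mathcal E_2+\mathcal E_3$ and
$$\mathcal E_1f=\int_t^T\!\!\int e\,f\,dy\,ds,\qquad\mathcal E_2f=\int_t^TL^>_{r,\sigma^0(t,x)}P_{t,s}f_s\,ds,$$
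$$\mathcal E_3f=\big(L_{\sigma(t,x)}-L_{\sigma^0(t,x)}+b(t,x)\cdot\nabla_{x_1}\big)u.$$

Since $r\ge\varepsilon$, the function $u$, its spatial derivatives and $\mathcal Ef$ are bounded. Also, $\partial_tu$ and its spatial derivatives are locally bounded. By Fubini's theorem, the martingale property extends to $u$ multiplied by a smooth spatial cutoff. The cutoff can be removed by bounded convergence, because $F$ has linear growth.

For a solution started at time $0$, put $\mu(g)=\mathbb E\int_0^Tg(t,X_t)\,dt$. We obtain
$$\mu(\varphi_\varepsilon*f)=\mathbb E\,u(0,X_0)+\mu(\mathcal Ef).\tag{23}$$
For two solutions with the same initial law, the difference $\mu^\Delta$ of their occupation measures satisfies
$$\mu^\Delta(\varphi_\varepsilon*f)=\mu^\Delta(\mathcal Ef).\tag{24}$$

**Reduction.** To prove uniqueness it suffices to show that $\mu^\Delta=0$, for some $T>0$ independent of the initial time and law. By right-continuity, the one-dimensional marginals then agree on $[0,T)$. The hypotheses are invariant under time shifts, so restarting at multiples of $T/2$ shows that the marginals agree at all times. Uniqueness of marginals for all initial times and laws implies uniqueness in law [EK, Theorem 4.4.2].

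## 4. Uniqueness in Theorem 2

Take $F^0=F$ and $\sigma^0=\sigma$, so that $\mathcal E_3=0$. Assume (17). In this section constants may also depend on $\beta$.

There is $\beta'\in(0,\beta]$ such that, for $|k|\le1$,
$$r|D_r^{-1}(F(t,x+D_rk)-F(t,x))|+|\sigma(t,x+D_rk)-\sigma(t,x)|\le C|k|^{\beta'}.\tag{25}$$
For a component with $a_i>1$, apply (H3) at scale $\rho=r|k|^{1/a_n}$. This gives the exponent $(a_i-1)/a_n$. The other terms are covered by the Hölder assumption.

In (21) and (22), the only nonsmooth dependence on $x$ is through $F(t,x)$ and $\sigma(t,x)$, and the formulas are Lipschitz in these values. So (25) bounds the increment of $e$ from $x$ to $x+D_rk$ by $C_M|k|^{\beta'}r^{-1}\Pi$. Taking the geometric mean with (20) gives
$$|e(t,x+D_rk;s,y)-e(t,x;s,y)|\le C_M\,\omega(r)^{1/2}|k|^{\beta'/2}r^{-1}\Pi.\tag{26}$$

Put $\lambda=\beta'\gamma$ and $\vartheta=\lambda/4$. Let $\mathcal H$ be the space of Borel functions on $[0,T]\times\mathbb R^N$ with finite norm
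$$\|f\|_{\mathcal H}=\sup|f|+\sup_{t,\ x\ne x'}\frac{|f(t,x)-f(t,x')|}{\|x-x'\|^\vartheta}.$$
Let $\|f\|_{\mathcal H}\le1$. By (3) and $2\vartheta\le\gamma$,
$$|f_s(y)-f_s(\theta_{s,t}x)|\le Cr^\vartheta\langle v\rangle^\gamma.\tag{27}$$
Since $\int P\,dy=1$ exactly, (19) gives
$$|P_{t,s}f_s-f_s\circ\theta_{s,t}|+\sum_{j=1}^3|\nabla_r^jP_{t,s}f_s|\le Cr^\vartheta.$$
Hence $G(k)=P_{t,s}f_s(x+D_rk)$ satisfies $|G|_*\le Cr^\vartheta$. For increments of length at most one we use the gradient bound. For longer increments we compare with $f_s\circ\theta_{s,t}$ and use (12).

Write $\mathcal Ef(t,x)=\int_t^TE_{t,s}(x)\,ds$, and put $\eta=C\eta_M+C_M\omega(2T)^{1/2}$. We claim that, for $|k|\le1$,
$$|E_{t,s}(x)|\le\eta\,r^{\vartheta-1},\qquad|E_{t,s}(x+D_rk)-E_{t,s}(x)|\le\eta\,|k|^\lambda r^{\vartheta-1}.$$
For the part coming from $\mathcal E_2$, this follows from (4) and (25). For the part coming from $\mathcal E_1$, use $\int e\,dy=0$ to subtract the constant $f_s(\theta_{s,t}x)$, and apply (20), (26) and (27).

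Let $\|x-x'\|=\rho$. Use the first bound for $r\le\rho$. For $r>\rho$ use the second, with $|k|\le(\rho/r)^{1/2}$. Then
$$|\mathcal Ef(t,x)-\mathcal Ef(t,x')|\le2\eta\int_0^\rho r^{\vartheta-1}dr+\eta\int_\rho^\infty(\rho/r)^{\lambda/2}r^{\vartheta-1}dr\le C\eta\rho^\vartheta.$$
The first bound also gives $|\mathcal Ef|\le C\eta$. Thus, uniformly in $\varepsilon$,
$$\|\mathcal E\|_{\mathcal H\to\mathcal H}\le C\eta_M+C_M\omega(2T)^{1/2}.$$

Choose $M$ so that the first term is at most $\frac14$. Then choose $\delta$ so that $2\delta\Lambda_M\le1$ and $C_M(2\delta)^{1/2}\le\frac14$. If $\omega_F(0+)\le\delta$, we can choose $T$ with $\omega(2T)\le2\delta$.

For $f\in\mathcal H$, $\varphi_\varepsilon*f\to f$ uniformly. So (24) gives $\|\mu^\Delta\|_{\mathcal H^*}\le\frac12\|\mu^\Delta\|_{\mathcal H^*}$. This norm is at most $2T$, hence it is zero. ∎

## 5. A singular integral estimate

**Proposition 9.** Assume (17) and $\Lambda_M\int_0^{2T}\omega(r)\,dr/r\le1$. Let $\pi,\pi'\in\Theta_\varepsilon$. Let $(\mathcal D_r,\eta)$ be one of the pairs
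$$\big(J^\pi-J^{\pi'},\ |\pi-\pi'|_\varepsilon^\gamma\big),\qquad\big(J_r^{\pi,>}-J_r^{\pi',>},\ \eta_M|\pi-\pi'|_\varepsilon^\gamma\big).$$
Then the operator $Sf(t,\cdot)=\int_t^T\mathcal D_rP_{t,s}f_s\,ds$ satisfies
$$\|Sf\|_p\le C(p)\,\eta^{1/2}\|f\|_p\qquad(2\le p<\infty)$$
on $[0,T]\times\mathbb R^N$. The constant depends only on $p$ and the structure.

We use the Calderón–Zygmund theorem on spaces of homogeneous type ([CW, Chapter III], [St, Chapter I, §5], applied to the adjoint). Let $\varrho$ be a quasi-metric on a space with a doubling measure. Suppose that an integral operator with kernel $\mathcal K$ has $L^2$ norm at most $H_0$, and that for all $z,z'$
$$\int_{\varrho(z,z'')>C_0\varrho(z,z')}|\mathcal K(z,z'')-\mathcal K(z',z'')|\,dz''\le H_0.\tag{28}$$
Then for $2\le p<\infty$ its $L^p$ norm is at most $CH_0$. Here $C$ depends only on $p$, $C_0$ and the constants of the space.

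*Proof.* Note that $\eta\le C$. Also $\Theta_\varepsilon\subset\Theta_r$ and $|\pi-\pi'|_r\le|\pi-\pi'|_\varepsilon$.

The kernel of $S$ is $\mathcal K=1_{s>t}\mathcal D_rP$. The operator $\mathcal D_r$ is a superposition, with finite total mass, of translates of derivatives of order at most two. So for fixed $\varepsilon$, (19) shows that $\mathcal K$ is absolutely integrable in each variable, uniformly in the other.

**Step 1: the $L^2$ bound.** Fix $t<s$. Put $\zeta=D_r\xi$ and $\kappa=\gamma^2/8$. Let $V_r$ and $W_r$ be the Fourier multipliers with symbols
$$\min(|\zeta|^\kappa,|\zeta|^{-\kappa})\qquad\text{and}\qquad|\zeta|^{\gamma/2}+|\zeta|^4.$$
The operator $\mathcal D_r$ is translation invariant. Applying (4) to exponentials bounds its symbol by $C\eta r^{-1}(|\zeta|^\gamma+|\zeta|^3)$. Hence, for $f,g\in L^2(\mathbb R^N)$,
$$|(\mathcal D_rP_{t,s}f,g)|\le C\eta r^{-1}\|W_rP_{t,s}f\|_2\|V_rg\|_2.\tag{29}$$
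We claim that
$$\|W_rP_{t,s}f\|_2\le C\|V_rf\|_2+C_M\omega(r)\|f\|_2.\tag{30}$$

Let $\Delta_l$, $l\in\mathbb Z$, be smooth Littlewood–Paley projections onto $|\zeta|\asymp2^l$. Let $\Delta_l'$ be enlarged projections with $\Delta_l=\Delta_l\Delta'_l$. Then $\|\Delta'_lf\|_2\le C2^{\kappa|l|}\|V_rf\|_2$. By (19), each $\nabla_r^jP_{t,s}$ with $j\le4$ has norm at most $C$ on every $L^p$.

*Low frequencies, $l\le0$.* We have
$$|\Delta_lf(y)-\Delta_lf(\theta_{s,t}x)|\le C2^{l\gamma}\langle v\rangle^\gamma\|f\|_\infty.$$
For $j\ge1$, $\int\nabla_r^jP\,dy=0$. By (19), $\nabla^j_rP_{t,s}\Delta_l$ has norm at most $C2^{l\gamma}$ on $L^\infty$. Interpolating with $L^1$, its norm on $L^2$ is at most $C2^{l\gamma/2}$. Since
$$\|W_rg\|_2\le\|g\|_2^{1-\gamma/2}\|\nabla_rg\|_2^{\gamma/2}+C\|\nabla_r^4g\|_2,$$
we obtain $\|W_rP_{t,s}\Delta_lf\|_2\le C2^{l\gamma^2/4}\|\Delta'_lf\|_2$. The sum over $l\le0$ is at most $C\|V_rf\|_2$.

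*High frequencies.* Let $f^+=\sum_{l>0}\Delta_lf$. It suffices to bound $\nabla_r^jP_{t,s}f^+$ for $j=0$ and $j=4$. By (18), (13) and Schur's test, replacing the kernel by $\tilde P_j$ costs at most $C_M\omega(r)\|f\|_2$.

We can write $\Delta_lf=2^{-l}\nabla_r\cdot g_l$ with $\|g_l\|_\infty\le C\|f\|_\infty$. Integrate by parts in $y$ and use the second bound in (14). This shows that $\tilde P_j\Delta_l$ has norm at most $C2^{-l}$ on $L^\infty$. Its norm on $L^1$ is at most $C$, by (19). Thus $\|\tilde P_j\Delta_lf\|_2\le C2^{-l/2}\|\Delta_l'f\|_2$. Summing over $l>0$ proves (30).

The derivative of $\log|D_r\xi|$ with respect to $\log r$ lies in $[a_1,a_n]$. By Plancherel's theorem, $\int_0^1\|V_rg\|_2^2\,dr/r\le C\|g\|_2^2$. Insert (30) into (29), integrate in $(t,s)$, and apply the Cauchy–Schwarz inequality. We get
$$\|S\|_{2\to2}\le C\eta\Big(1+C_M^2\int_0^{2T}\omega(r)^2\frac{dr}r\Big)^{1/2}\le C\eta.$$

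**Step 2: the geometry.** As in [Me], we use a quasi-metric adapted to the flow:
$$\varrho((t,x),(s,y))=\max\big(|t-s|,\ \|\theta_{s,t}x-y\|,\ \|x-\theta_{t,s}y\|\big).$$
By (12) and (3), omitting either spatial term changes $\varrho$ by at most a structural factor. The flow property and (12) give the quasi-triangle inequality. Balls of radius $\rho$ in $[0,T]\times\mathbb R^N$ have Lebesgue measure comparable to $\min(\rho,T)\det D_\rho$. So this is a space of homogeneous type with structural constants.

We now check (28). Let $z=(t,x)$, $z'=(t',x')$, $\rho=\varrho(z,z')$ and $z''=(s,y)$. We compute $L^1(dy)$ norms by testing against functions $f(y)$ with $|f|\le1$. For such $f$, (19) bounds $\nabla_r^jP_{t,s}f$ by $C$ for $j\le4$. So (4) gives
$$\int|\mathcal K(t,x;s,y)|\,dy\le C\eta/r.\tag{31}$$

**Step 3: times $s\le t+4\rho$.** Only $s>t-\rho$ contributes. If $C_0$ is a large structural constant, then on the region of integration
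$$\|x-\theta_{t,s}y\|\ge\rho,\qquad\|x'-\theta_{t',s}y\|\ge\rho.$$
We bound the two kernels in (28) separately.

If $r\le\rho$, then $|v|\ge(\rho/r)^{1/2}$ on this region. Let $|f|\le1$ be supported there. Using (19) and $\langle v\rangle\le\langle k\rangle\langle v+k\rangle$, we obtain
$$|\nabla_r^jP_{t,s}f(x+D_rk)|\le C(r/\rho)^{\gamma/2}\langle k\rangle^\gamma.$$
For $r>\rho$ this bound is immediate from (19).

By (5), the integral of $|\mathcal K(z,z'')|$ over these $y$ is at most $Cr^{-1}(r/\rho)^{\gamma/2}$. The geometric mean with (31) is $C\eta^{1/2}r^{-1}(r/\rho)^{\gamma/4}$. Since $r\ge s-t$, its integral over $0<s-t\le5\rho$ is at most $C\eta^{1/2}$. The same argument applies to $z'$.

**Step 4: times $s>t+4\rho$.** For $\tau$ between $t$ and $t'$ we have $s-\tau+\varepsilon\in[r/2,2r]$. Let $|f|\le1$ and $g(\tau,\cdot)=P_{\tau,s}f$. Then
$$(\partial_\tau+\bar F\cdot\nabla)g=\int ef\,dy-L^\le g+(\bar F-F^0)\cdot\nabla g.$$
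By (20), (5), (11) and (17), the right side is bounded by $C/r$. Together with (8), this gives
$$\Big|\frac d{d\tau}\,g(\tau,\theta_{\tau,t}x+D_rk)\Big|\le C\langle k\rangle/r.$$
By (3), $|D_r^{-1}(x'-\theta_{t',t}x)|\le(\rho/r)^{1/2}$. Consequently the function
$$H(k)=g(t,x+D_rk)-g(t',x'+D_rk)$$
satisfies $|H(k)|\le C\min\big(1,\langle k\rangle(\rho/r)^{1/2}\big)$ and $\|H\|_{C_b^4}\le C$.

On unit balls we have $\|H\|_{C^2}\le C\|H\|_{C^0}^{1/2}\|H\|_{C^4}^{1/2}$. Since $\gamma\le\frac12$, it follows that
$$|\nabla^jH(k)|\le C\langle k\rangle^\gamma(\rho/r)^{\gamma/2}\qquad(j\le2).$$
Apply (5) to $H$, and use (6) to pass from $\mathcal D_r$ to $\mathcal D_{s-t'+\varepsilon}$. Taking the supremum over $f$ gives
$$\int|\mathcal K(z;s,y)-\mathcal K(z';s,y)|\,dy\le Cr^{-1}(\rho/r)^{\gamma/2}.$$
The geometric mean with (31) is $C\eta^{1/2}r^{-1}(\rho/r)^{\gamma/4}$. Its integral over $r\ge4\rho$ is at most $C\eta^{1/2}$.

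Thus the $L^2$ bound and (28) hold with $H_0=C\eta^{1/2}$. ∎

## 6. Uniqueness and the estimate (2) in Theorem 1

Fix $p>\max\big(Q+1,\ 4(d^2+d+N)/\gamma\big)$, with conjugate exponent $p'$. Let $0<\delta\le1/(2K)$, to be chosen below.

Choose a spatial mollification $\sigma^0$ of $\sigma$ with $|\sigma-\sigma^0|\le\delta$. If $\alpha=1$, likewise choose a mollification $F_1^0$ of $F_1$ such that $b=F_1-F_1^0$ satisfies $|b|\le\delta$. Leave all other drift components unchanged. The mollified coefficients are Lipschitz, so $\omega$ is Dini. Their Lipschitz constants affect only the choice of $T$. Assume that $T$ is small enough for Proposition 9.

For a function $g$ put
$$g^*(t,x)=\sup_{|k|\le1}|g(t,x+D_\varepsilon k)|.$$
Let $f$ be bounded and compactly supported.

**Step 1: the error is small.** The weight $\Pi$ changes by at most a constant factor under $x\mapsto x+D_\varepsilon k$, $|k|\le1$. By (20), (13) and Schur's test,
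$$\|(\mathcal E_1f)^*\|_p\le C_M\int_0^{2T}\omega(r)\frac{dr}r\ \|f\|_p.$$

For the other two terms we use Sobolev embedding in the parameter, an idea taken from [CZ1]. For $\pi\in\Theta_\varepsilon$ put
$$\Phi_\pi=J^\pi u,\qquad\Phi^>_\pi=\int_t^TJ_r^{\pi,>}P_{t,s}f_s\,ds.$$
At each $(t,x)$ both are continuous in $\pi$. By Proposition 9, $\|\Phi_\pi-\Phi_{\pi'}\|_p\le C|\pi-\pi'|_\varepsilon^{\gamma/2}\|f\|_p$.

In the coordinates $(\Sigma,\ell,D_\varepsilon^{-1}w)$, the set $\Theta_\varepsilon$ is a fixed convex body of dimension $m\le d^2+d+N$. We have $s_0:=\gamma/4+m/p<\gamma/2$. Apply the embedding $W^{s_0,p}\subset C^{\gamma/4}$ in $\pi$, and integrate its $p$-th power in $(t,x)$. This gives
$$\Big\|\sup_{\pi\ne\pi'}\frac{|\Phi_\pi-\Phi_{\pi'}|}{|\pi-\pi'|_\varepsilon^{\gamma/4}}\Big\|_p\le C\|f\|_p.$$
The same bound holds for $\Phi^>$, with the extra factor $\eta_M^{1/2}$.

Now $\mathcal E_3f(t,x+D_\varepsilon k)$ has the form $(\Phi_\pi-\Phi_{\pi'})(t,x)$ with $|\pi-\pi'|_\varepsilon\le2\delta$. Likewise, $\mathcal E_2f(t,x+D_\varepsilon k)$ has the form $\Phi^>_\pi(t,x)$, and $\Phi^>_0=0$. Altogether,
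$$\|(\mathcal Ef)^*\|_p\le\Big(C\eta_M^{1/2}+C\delta^{\gamma/4}+C_M\int_0^{2T}\omega(r)\frac{dr}r\Big)\|f\|_p.$$
Choose first $M$ and $\delta$, then the mollifications, and then $T$. We obtain, for all $\varepsilon\le T$,
$$\|(\mathcal Ef)^*\|_p\le\tfrac12\|f\|_p.\tag{32}$$

**Step 2: every solution satisfies (2).** By (18), Hölder's inequality and $p>Q+1$,
$$|u(0,x)|\le C_M\int_0^T(s+\varepsilon)^{-Q/p}\|f_s\|_p\,ds\le C_M\|f\|_p.$$
For an arbitrary solution, put $\mu_\varepsilon(t,y)=\mathbb E\,\varphi_\varepsilon(X_t-y)$. This function is bounded and integrable, so it belongs to $L^{p'}$.

We have $|g(t,x)|\le\int\varphi_\varepsilon(x-y)g^*(t,y)\,dy$, and hence $\mu(|g|)\le\|\mu_\varepsilon\|_{p'}\|g^*\|_p$. Therefore (23) and (32) give
$$\Big|\int\mu_\varepsilon f\Big|\le\big(C_M+\tfrac12\|\mu_\varepsilon\|_{p'}\big)\|f\|_p.$$
Thus $\|\mu_\varepsilon\|_{p'}\le2C_M$. Letting $\varepsilon\to0$ shows that $\mu$ has a density in $L^{p'}$ with the same bound. Summing over time intervals of length $T$ proves (2).

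**Step 3: uniqueness.** By Step 2, $\mu^\Delta\in L^{p'}$. By (24) and (32),
$$|\mu^\Delta(\varphi_\varepsilon*f)|\le\tfrac12\|\mu^\Delta\|_{p'}\|f\|_p.$$
Let $\varepsilon\to0$ and take the supremum over $\|f\|_p\le1$. We get $\mu^\Delta=0$. ∎

## 7. Existence

Mollify $F$, $A$ and $\sigma$ in space. The resulting coefficients $F^{(m)}$ and $\sigma^{(m)}$ are globally Lipschitz, so the corresponding equations have strong solutions. The $\sigma^{(m)}$ are uniformly bounded, and the $F^{(m)}$ have uniformly linear growth. Hence the laws are tight, by Gronwall's lemma and Aldous's criterion.

Suppose first that $F$ is continuous in $x$. Then for $g\in C_c^\infty$ the function $\mathcal L_tg$ is bounded and continuous in $x$. Under our hypotheses the continuity is uniform, so $\mathcal L_t^{(m)}g\to\mathcal L_tg$ uniformly. Every limit law therefore solves the martingale problem.

The only component that may be discontinuous is $F_1$, in Theorem 1 with $\alpha>1$. In that case, for large $m$, the mollified coefficients satisfy the hypotheses of Theorem 1 with constant $2K$ and with the same moduli. So (2) holds, for some finite $p$, uniformly in $m$. It then also holds for every limit law.

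In the martingale identity replace $F_1^{(m)}$ by a fixed $F_1^{(m_0)}$. Let $m\to\infty$, and then $m_0\to\infty$. The errors vanish by (2), because $F_1^{(m)}\to F_1$ in $L^p_{\rm loc}$ and $\nabla g$ has compact support.

This completes the proofs of Theorems 1 and 2. ∎

## 8. Proof of Proposition 4

Let $g(y)=\operatorname{sgn}(y)|y|^\beta$, and let $I$ denote integration in time from $0$. Put $m=j-i+1$ and $\lambda=m/(1-\beta)$. The condition $\beta<\beta_{ij}$ is equivalent to $\lambda<a_j$.

The drift is uniformly continuous, so weak solutions exist by the usual compactness argument. Start one with $X_0^j=y_0>0$ and all other coordinates zero. Then $Y=X^j$ satisfies
$$Y=y_0+I^mg(Y)+I^{j-1}Z.$$
We have $\lambda\beta+m=\lambda$ and $\beta<1$. So we can fix $c>0$ so small that $I^m[(ct^\lambda)^\beta]\ge2ct^\lambda$.

Almost surely, $|Z_t|=o(t^\kappa)$ as $t\to0$ for every $\kappa<1/\alpha$. Hence there is $t_0>0$, independent of $y_0$, such that the event
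$$\{|I^{j-1}Z(t)|\le ct^\lambda\ \text{ for all }t\le t_0\}$$
has probability at least $\frac34$.

On this event $Y_t>ct^\lambda$ on $[0,t_0]$. Indeed, at the first time $\tau\le t_0$ with $Y_\tau\le c\tau^\lambda$, the equation would give $Y_\tau\ge y_0+c\tau^\lambda$, a contradiction.

Let $y_0\downarrow0$. By tightness we obtain a solution from $0$ that gives probability at least $\frac34$ to the closed set $\{Y_t\ge ct^\lambda\text{ for all }t<t_0\}$. The drift is odd and the noise is symmetric, so $-X$ is also a solution from $0$. Its law gives probability at most $\frac14$ to that set. The two laws are therefore different. ∎
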